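# Spectral Criteria and Information Bounds for Absolute Regularity of Vector and Functional Gaussian Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar stationary Gaussian sequence is absolutely regular (β-mixing) exactly when its spectral density is $|P|^2e^u$, with $P$ a polynomial and $u$ in the Sobolev space $H^{1/2}$. This theorem of Ibragimov and Solev is the probabilistic form of the strong Szegő theorem. We obtain its counterpart for vector and functional time series, without any assumption on the spectral measure. Smoothness of the logarithm is no longer sufficient. The spectral density operator must instead be an $H^{1/2}$ loop for the Fisher–Rao distance, which we define by Tikhonov regularisation. If $\mathcal E$ is the energy of this loop and $I$ is the mutual information between past and future, our main result is that $\log(1+\mathcal E)\le 2I\le\mathcal E$ in every dimension, finite or infinite. The upper bound is attained, and the logarithm in the lower bound cannot be avoided. We deduce necessary and sufficient spectral conditions for absolute regularity, and the matrix versions of the theorems of Ibragimov and Golinskii–Ibragimov on Toeplitz determinants.

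## 1. Introduction

A stationary time series is absolutely regular if the joint law of its past and its distant future approaches the product of the marginals in total variation. The condition allows distant blocks of observations to be coupled with independent ones, and much of the limit theory for dependent data rests on it. Since a centred Gaussian series is determined by its spectrum, one would like to read the condition off the spectrum.

In the scalar case the answer is classical. Ibragimov and Solev (1969) proved that absolute regularity holds if and only if there is a spectral density of the form
$$f=|P|^2e^{u},\qquad \sum_{k\ge1}k|\hat u_k|^2<\infty,$$
with $P$ a trigonometric polynomial (see Ibragimov and Rozanov, 1978, Chapter IV). When $P=1$, the sum is twice the information between past and future. This identity is the strong Szegő theorem, in the final form given by Ibragimov (1968) and Golinskii and Ibragimov (1971); see Simon (2005, Chapter 6).

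For vector series the values of the spectral density do not commute, and the picture has remained incomplete. Widom (1974, 1976) extended the strong Szegő theorem to matrix densities in $H^{1/2}$ that are bounded and boundedly invertible. These restrictions are not necessary even in dimension one. Ibragimov (1970) showed that a polynomial factor can be split off the density of a completely regular vector series, and Peller (1990, 2003) studied the regularity of such series through Hankel operators.

The closest results to ours are those of Treil and Volberg (1997, 1999). Using matrix Muckenhoupt conditions, they characterised positivity of the angle between past and future, and then complete regularity, which is weaker than absolute regularity. To our knowledge, no corresponding characterisation of absolute regularity, or of finite information, has been available in any dimension $d\ge2$. Functional time series pose further difficulties. The Muckenhoupt condition ceases to be sufficient for a positive angle in infinite dimensions (Gillespie et al., 2004). Moreover, a spectral density operator is nuclear, so that Widom's invertibility assumption never holds.

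In this paper we settle the vector problem and give criteria in infinite dimensions as well. The starting point is the Fourier–Tikhonov method of Pham and Panaretos (2016), itself inspired by Hall and Horowitz (2007). To regress one functional time series on another, they pass to the frequency domain and replace the unbounded inverse of the spectral density operator $F$ by $(F+\zeta\mathscr I)^{-1}$, which can be handled without any separation of eigenvalues. We apply this method to the regression of the future of a series on its own past. The regularised problem satisfies an exact sum rule, and both sides are monotone in $\zeta$, so that the regularisation can be removed without further assumptions. A second Tikhonov step, applied to the inverse, reduces the upper bound to smooth matrix densities. There we prove it by deforming the density to a constant along a harmonic map.

Sections 2 and 3 fix notation and recall the background. Sections 4 and 5 formulate and diagonalise the regression problem. Section 6 introduces the distances in which the criteria are expressed. The results are stated in Section 7 and proved in Section 8, with auxiliary steps collected in the Appendix.

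## 2. Definitions and Notation

Let $\mathcal H$ be a real separable Hilbert space of finite or infinite dimension. We use the same symbol for its complexification, with inner products linear in the first argument. The identity is $\mathscr I$. The operator, Hilbert–Schmidt and nuclear norms are $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and $A^{-*}=(A^*)^{-1}$.

Frequencies $x,y$ lie in $\mathbb T=\mathbb R/2\pi\mathbb Z$. Integrals in $x$ and $y$ are always with respect to Lebesgue measure normalised to have mass one. We write $\mathcal T$ for the space of trigonometric polynomials $\phi(x)=\sum_t\phi_te^{itx}$ with coefficients in $\mathcal H$. Its subspaces $\mathcal T_-$ and $\mathcal T_n$ consist of those involving only $t<0$ and only $t\ge n$, respectively. The projection $\Pi$ keeps the terms with $t\ge0$.

For a function $u$ with values in a Hilbert space, Parseval's relation gives the formula of Douglas (1931),
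$$\frac12\iint\frac{\|u(x)-u(y)\|^2}{|e^{ix}-e^{iy}|^2}=\frac12\sum_k|k|\,\|\hat u_k\|^2. \tag{2.1}$$
We write $u\in H^{1/2}$ when this is finite.

## 3. Gaussian Time Series Background

Let $X=\{X_t\}_{t\in\mathbb Z}$ be a nonzero centred stationary Gaussian sequence in $\mathcal H$, with autocovariance operators $R_th=\mathbb E[\langle h,X_0\rangle X_t]$. We say that $X$ has *spectral density* $F$ if
$$R_t=\int e^{-itx}F_x,\qquad F_x\ge0,\qquad\int\|F_x\|_1<\infty .$$
Other common conventions differ by a reflection and a constant factor, which affect nothing below. A density exists as soon as every scalar series $\langle h,X_t\rangle$ has one. Indeed, by polarisation the entries of the spectral measure in an orthonormal basis then have densities, and these form almost everywhere a nonnegative matrix with integrable trace.

For $\zeta\ge0$, let $X^\zeta$ be the series observed in white noise of variance $\zeta$:
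$$X_t^\zeta(h)=\langle h,X_t\rangle+\sqrt\zeta\,N_t(h),\qquad h\in\mathcal H.$$
Here the $N_t$ are independent isonormal processes on $\mathcal H$, independent of $X$. If $X$ has density $F$, the density of $X^\zeta$ is its Tikhonov regularisation $F+\zeta\mathscr I$.

For $n\ge0$, compare the joint law of $\{X^\zeta_t\}_{t<0}$ and $\{X^\zeta_t\}_{t\ge n}$ with the product of its two marginals. Let $\beta_n(\zeta)\in[0,1]$ be the total variation distance between these laws. Let $I_n(\zeta)$ be their Kullback–Leibler divergence, that is, the mutual information. We omit $\zeta$ when it is zero. The series $X^\zeta$ is *absolutely regular* if $\beta_n(\zeta)\to0$.

Two Gaussian laws are either mutually singular or have finite divergence (Hájek, 1958). Together with Pinsker's inequality, this gives
$$\beta_n(\zeta)<1\iff I_n(\zeta)<\infty,\qquad \beta_n(\zeta)^2\le\tfrac12I_n(\zeta). \tag{3.1}$$

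## 4. Regression of the Future on the Past

Let $\mathcal G$ be the Hilbert space spanned by the variables of $X^\zeta$, and let $S$ be the unitary shift $t\mapsto t+1$. Write $\mathcal P$ and $\mathcal F_n$ for the closed spans of the variables with $t<0$ and $t\ge n$. The regression operator $C_n:\mathcal F_n\to\mathcal P$ is the restriction of the orthogonal projection onto $\mathcal P$.

The singular values $\rho_1\ge\rho_2\ge\dots$ of $C_n$ are the *canonical correlations*. We define them by the max–min formula, so that compactness is not required. Put
$$\Lambda_n=-\sum_j\log(1-\rho_j^2),\qquad \Theta_n=\sum_j\frac{\rho_j^2}{1-\rho_j^2}.$$
Each sum is finite exactly when $C_n$ is Hilbert–Schmidt and $\|C_n\|_\infty<1$. The formula of Gelfand and Yaglom (1957) states that
$$2I_n(\zeta)=\Lambda_n. \tag{4.1}$$
By (3.1) and Lemma 3 of the Appendix,
$$X^\zeta\text{ is absolutely regular}\iff I_n(\zeta)<\infty\text{ for some }n. \tag{4.2}$$

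These objects have a description in the frequency domain. Call a measurable family $W_x\ge0$ of operators a *weight* if $\int\|W_x\|_\infty<\infty$, and set
$$\langle\phi,\psi\rangle_W=\int\langle W_x\phi(x),\psi(x)\rangle,\qquad\phi,\psi\in\mathcal T.$$
Taking the completion of $\mathcal T$ for $\mathcal G$, and the closures of $\mathcal T_-$ and $\mathcal T_n$ for $\mathcal P$ and $\mathcal F_n$, defines $\Lambda_n(W)$ and $\Theta_n(W)$. The shift becomes multiplication by $e^{ix}$. For $W=F+\zeta\mathscr I$, the isometry $\phi\mapsto\sum_tX_t^\zeta(\phi_t)$ shows that these are the quantities attached to $X^\zeta$.

By the max–min formula, $\Lambda_n(W)$ and $\Theta_n(W)$ are the suprema of the corresponding sums for pairs of finite-dimensional subspaces $E\subset\mathcal T_-$ and $E'\subset\mathcal T_n$. We call such a pair a *finite section*.

## 5. Diagonalising the Regularised Problem

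Suppose that $X$ has density $F$. Fix $\zeta>0$, put $W=F+\zeta\mathscr I$, and define the operator-valued kernel
$$K_\zeta(x,y)=\frac{W_x^{-1/2}\,(F_x-F_y)\,W_y^{-1/2}}{1-e^{i(x-y)}}.$$
When $\iint\|K_\zeta\|_2^2<\infty$, let $\mathscr K_\zeta$ be the Hilbert–Schmidt operator on $L^2(\mathbb T;\mathcal H)$ with this kernel. Let $Q_{n,\zeta}$ be the projection onto the orthogonal complement of the functions
$$W_x^{-1/2}\sum_{0\le t<n}h_te^{itx},\qquad h_t\in\mathcal H .$$

**Proposition 1.** *We have $2\Theta_0(W)=\iint\|K_\zeta(x,y)\|_2^2$, whether or not the two sides are finite. If they are finite, then $2\Theta_n(W)=\|Q_{n,\zeta}\mathscr K_\zeta Q_{n,\zeta}\|_2^2$ for every $n$.*

For a smooth invertible matrix weight, the first identity can be read off the classical Toeplitz–Hankel product formula (Widom, 1976). To prove it in general, we subtract from a skew projection its adjoint, as Kerzman and Stein (1978) did for the Cauchy projection.

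*Proof.* The map $\phi\mapsto W^{1/2}\phi$ is an isometry from $(\mathcal T,\langle\cdot,\cdot\rangle_W)$ into $L^2(\mathbb T;\mathcal H)$. A function $g$ is orthogonal to the image of $\mathcal T_-+\mathcal T_n$ exactly when the integrable function $W^{1/2}g$ has no Fourier coefficients outside $\{0,\dots,n-1\}$. The closure of this image is therefore the range of $Q_{n,\zeta}$. For $n=0$ it is the whole space.

Consider the sesquilinear form
$$b(\phi,\psi)=\langle\Pi\phi,\psi\rangle_W-\langle\phi,\Pi\psi\rangle_W .$$
It vanishes on $\mathcal T_-\times\mathcal T_-$ and on $\mathcal T_0\times\mathcal T_0$. For $p\in\mathcal T_-$ and $f\in\mathcal T_0$, we have $b(f,p)=\langle f,p\rangle_W$ and $b(p,f)=-\langle p,f\rangle_W$.

Take a finite section $E,E'$, enlarged if necessary so that the two dimensions agree. Choose orthonormal bases $p_j$ of $E$ and $f_j$ of $E'$ with $\langle f_j,p_k\rangle_W=r_j\mathbf 1\{j=k\}$ and $r_j\ge0$. Since $W\ge\zeta\mathscr I$ and $E\cap E'=\{0\}$, each $r_j$ is less than one. The vectors $p_j$ and $g_j=(f_j-r_jp_j)/(1-r_j^2)^{1/2}$ form an orthonormal basis of $E+E'$. In this basis, the only nonzero entries of $b$ are
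$$b(g_j,p_j)=-b(p_j,g_j)=r_j/(1-r_j^2)^{1/2}.$$
Taking the supremum over finite sections, we obtain
$$2\Theta_n(W)=\text{squared Hilbert–Schmidt norm of }b\text{ on }\mathcal T_-+\mathcal T_n. \tag{5.1}$$

Next, $\Pi-S\Pi S^{-1}$ sends $\phi$ to its constant term $\phi_0$. Hence
$$b(\phi,\psi)-b(S^{-1}\phi,S^{-1}\psi)=\langle\phi_0,\psi\rangle_W-\langle\phi,\psi_0\rangle_W=\iint\langle(W_x-W_y)\phi(y),\psi(x)\rangle. \tag{5.2}$$
The Hilbert–Schmidt forms on $\mathcal T$ are those of the type
$$b_K(\phi,\psi)=\iint\langle W_x^{1/2}K(x,y)W_y^{1/2}\phi(y),\psi(x)\rangle,$$
with squared norm $\iint\|K\|_2^2<\infty$. Here $W_x^{1/2}K(x,y)W_y^{1/2}$ is integrable, by the Cauchy–Schwarz inequality. By uniqueness of Fourier coefficients, $b_K$ satisfies (5.2) if and only if
$$(1-e^{i(x-y)})\,W_x^{1/2}K(x,y)W_y^{1/2}=W_x-W_y\quad\text{a.e.},$$
that is, if and only if $K=K_\zeta$.

If $\Theta_0(W)<\infty$, then (5.1) gives $b=b_K$ for some $K$, and so $b=b_{K_\zeta}$.

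Conversely, suppose that $\iint\|K_\zeta\|_2^2<\infty$. Then $b-b_{K_\zeta}$ is unchanged when $(\phi,\psi)$ is replaced by $(S^k\phi,S^k\psi)$. For large $k$ both polynomials lie in $\mathcal T_0$, where $b$ vanishes. Also, $b_{K_\zeta}(S^k\phi,S^k\psi)\to0$ by the Riemann–Lebesgue lemma. So again $b=b_{K_\zeta}$.

Both assertions now follow from (5.1). ∎

## 6. Comparing Spectral Density Operators

### 6.1 Regularised Distances

Let $A$ and $B$ be nonnegative nuclear operators, and let $\zeta>0$. Write $e^{\ell_j}$ for the eigenvalues of
$$(A+\zeta\mathscr I)^{-1/2}(B+\zeta\mathscr I)(A+\zeta\mathscr I)^{-1/2},$$
and define
$$\delta_\zeta(A,B)^2=\sum_j\ell_j^2,\qquad \kappa_\zeta(A,B)^2=\sum_j4\sinh^2(\ell_j/2).$$
Clearly $\delta_\zeta\le\kappa_\zeta$. The first quantity is the affine-invariant distance between regularised operators (Larotonda, 2007; Minh, 2015). The polar decomposition of $M=(A+\zeta\mathscr I)^{-1/2}(B+\zeta\mathscr I)^{1/2}$ shows that
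$$\kappa_\zeta(A,B)=\|M^{-*}-M\|_2=\|(A+\zeta\mathscr I)^{-1/2}(A-B)(B+\zeta\mathscr I)^{-1/2}\|_2. \tag{6.1}$$

By Lemma 4, both quantities increase as $\zeta\downarrow0$. We denote their limits in $[0,\infty]$ by $\delta=\delta_0$ and $\kappa_0$. The limits are infinite if $A$ and $B$ have different kernels. For positive definite matrices,
$$\delta(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_2,$$
which is, up to a constant, the Fisher–Rao distance between the centred Gaussian laws with these covariances.

### 6.2 The Energy of a Spectral Density

In analogy with (2.1), define for $\zeta\ge0$
$$\mathcal E_\zeta(F)=\frac12\iint\frac{\delta_\zeta(F_x,F_y)^2}{|e^{ix}-e^{iy}|^2},\qquad \mathcal J_\zeta(F)=\frac12\iint\frac{\kappa_\zeta(F_x,F_y)^2}{|e^{ix}-e^{iy}|^2}.$$
We write $\mathcal E=\mathcal E_0$ and $\mathcal J=\mathcal J_0$. By monotone convergence, these are the limits as $\zeta\downarrow0$. For a scalar density $e^u$ we have $\mathcal E=\sum_{k\ge1}k|\hat u_k|^2$.

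Spectral truncation could not replace the ridge in this construction. Adding $\zeta\mathscr I$ leaves all covariances between past and future unchanged, whereas truncation is a two-sided filter and can create dependence at eigenvalue ties. For instance, $\operatorname{diag}(2+\cos x,\,2-\cos x)$ has finite energy, but its leading dynamic principal component does not.

## 7. Spectral Criteria

We can now state the main result. It requires no assumption on the dimension, the rank, or the eigenvalues of the spectral density.

**Theorem 1 (Information Bounds).** *Let $\zeta\ge0$. If $X$ has no spectral density, then $I_n(\zeta)=\infty$ for all $n$. If $X$ has density $F$, the canonical correlations between $\mathcal P$ and $\mathcal F_0$ for $X^\zeta$ satisfy*
$$\sum_j\frac{\rho_j^2}{1-\rho_j^2}=\mathcal J_\zeta(F), \tag{7.1}$$
*and*
$$\log\big(1+\mathcal E_\zeta(F)\big)\le\log\big(1+\mathcal J_\zeta(F)\big)\le2I_0(\zeta)\le\mathcal E_\zeta(F). \tag{7.2}$$
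*In particular, the past and future of $X$ share finite information if and only if $X$ has a density with $\mathcal E(F)<\infty$.*

**Theorem 2 (Absolute Regularity).**

*(A) A series $X$ in $\mathbb R^d$ is absolutely regular if and only if it has a density of the form*
$$F_x=P(x)F^Y_xP(x)^*,\qquad P(x)=\sum_{k=0}^nP_ke^{ikx},\qquad\mathcal E(F^Y)<\infty. \tag{7.3}$$
*Here the $P_k$ are real $d\times q$ matrices with $q\le d$, and $F^Y$ is the almost everywhere positive definite density of a series in $\mathbb R^q$. For a given $n$, such a representation exists if and only if $\beta_n<1$, and then $\beta_n\le\frac12\mathcal E(F^Y)^{1/2}$.*

*(B) For any $\mathcal H$ and any $\zeta>0$, the series $X^\zeta$ is absolutely regular if and only if $X$ has a density with $\mathcal E_\zeta(F)<\infty$.*

*(C) For any $\mathcal H$, the series $X$ is absolutely regular if and only if it has a density with $\mathcal E_\zeta(F)<\infty$ for all $\zeta>0$, and*
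$$\sup_{\zeta>0}\|Q_{n,\zeta}\mathscr K_\zeta Q_{n,\zeta}\|_2<\infty\quad\text{for some }n.$$

Part (A) is the multivariate Ibragimov–Solev theorem, and it includes series of deficient rank. Part (C) is less explicit. Condition (7.3), with bounded operators $P_k$, remains sufficient in infinite dimensions, but we do not know whether it is necessary there.

For the application to determinants, let $\mu$ be a nonnegative $d\times d$ complex matrix measure on $\mathbb T$, with moments $R_t=\int e^{-itx}d\mu$. Assume that $D_n=\det[R_{j-k}]_{0\le j,k<n}>0$ for all $n$, and put $D_0=1$. The Verblunsky coefficients, or partial autocorrelation matrices, $\alpha_1,\alpha_2,\dots$ are strict contractions with
$$\det(\mathscr I-\alpha_k^*\alpha_k)=D_{k+1}D_{k-1}/D_k^2 \tag{7.4}$$
(see Damanik, Pushnitski and Simon, 2008). Put $G=\lim D_{n+1}/D_n$. This is the geometric mean of the determinant of the absolutely continuous part of $\mu$ (Wiener and Masani, 1957).

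**Corollary 1 (Matrix Strong Szegő Theorem).** *The following are equivalent:*

1. *$\sum_kk\|\alpha_k\|_2^2<\infty$;*
2. *$G>0$ and $D_n/G^n$ is bounded;*
3. *$\mu$ is absolutely continuous and its density satisfies $\mathcal E(F)<\infty$.*

*In that case, $D_n/G^n$ increases to a limit lying between $1+\mathcal J(F)$ and $e^{\mathcal E(F)}$.*

**Remark 1.** The upper bound in (7.2) is an equality for scalar and diagonal densities, by the strong Szegő theorem. For the lower bounds, take $X_t=(\epsilon_t+a\eta_{t-1},\eta_t)$, with $\epsilon$ and $\eta$ independent standard white noises. There is one nonzero canonical correlation, with $\rho_1^2=a^2/(1+a^2)$. Thus
$$2I_0=\log(1+a^2)=\log(1+\mathcal J).$$
Here $\ell_{1,2}=\pm2\operatorname{arsinh}(a|e^{ix}-e^{iy}|/2)$. Integrating over $|x-y|\le1/a$ gives $\mathcal E\ge ca$ for $a\ge1$, with $c>0$ absolute. So already in dimension two, the information can be as small as a multiple of $\log\mathcal E$.

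**Remark 2.** Positive definite matrices satisfy $\|\log A-\log B\|_2\le\delta(A,B)$ (Bhatia, 2007, Chapter 6). For a matrix density of full rank, finite information therefore implies $\log F\in H^{1/2}$. Proposition 2 in the Appendix shows that the converse fails, so the scalar criterion cannot be carried over literally. Treil and Volberg (1999) found the analogous phenomenon for complete regularity and the space VMO.

**Remark 3.** By (2.1) and (6.1), $\mathcal J_\zeta(F)\le\zeta^{-2}\sum_{t\ge1}t\|R_t\|_2^2$. Summability conditions of Brillinger type thus give absolute regularity for functional series observed in white noise. They do not give it without noise. If $X_t=aX_{t-1}+\epsilon_t$ with $0<a<1$ and innovations of infinite rank, then $a^{n+1}$ is a singular value of $C_n$ of infinite multiplicity, and $\beta_n=1$ for all $n$.

## 8. Proofs of the Main Results

### 8.1 Proof of Theorem 1

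The first assertion is contained in Lemma 3, so assume that $X$ has density $F$. By Lemma 5(A) and monotone convergence, it suffices to prove (7.1) and (7.2) for $\zeta>0$.

#### Bounding the information from below

Identity (7.1) is Proposition 1 combined with (6.1). With $s_j=\rho_j^2/(1-\rho_j^2)$, it gives
$$2I_0(\zeta)=\sum_j\log(1+s_j)\ge\log\Big(1+\sum_js_j\Big)=\log\big(1+\mathcal J_\zeta(F)\big).$$
Since $\mathcal E_\zeta\le\mathcal J_\zeta$, both lower bounds follow.

The upper bound takes three steps:

1. We bound the derivative of $\Lambda_0$ along a smooth family of matrix weights.
2. We integrate this bound along a harmonic extension of the weight to the unit disc $\mathbb D$.
3. We reduce the general case to smooth matrix weights.

We use the following published facts, in which "smooth" means $C^\infty$.

**(F1)** A smooth positive definite matrix function on $\mathbb T$ has factorisations $W=\Phi^*\Phi=\Psi\Psi^*$, where $\Phi^{\pm1}$ and $\Psi^{\pm1}$ are smooth and have no negative Fourier coefficients (Clancey and Gohberg, 1981).

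**(F2)** The positive definite matrices, with Riemannian metric $|Z|_A=\|A^{-1/2}ZA^{-1/2}\|_2$, form a complete, simply connected manifold of nonpositive curvature. Its distance is $\delta$ (Bhatia, 2007, Chapter 6).

**(F3)** A smooth loop in such a manifold extends to a harmonic map $H$ that is smooth on $\overline{\mathbb D}$ (Hamilton, 1975, applied to a geodesic ball containing the loop). For every fixed point $A$, the function $\delta(H,A)^2$ is smooth and satisfies $\Delta\,\delta(H,A)^2\ge2|\nabla H|_H^2$. This follows from the Hessian comparison theorem and the chain rule for harmonic maps (Jost, 2011).

#### Bounding the derivative of $\Lambda_0$

For a Hermitian matrix function $Z$, put $N_W(Z)^2=\int|Z_x|_{W_x}^2$. Dots denote derivatives in $r$, and primes derivatives in $x$.

**Lemma 1.** *If $(r,x)\mapsto W^r_x$ is a smooth positive definite matrix function on $[0,1]\times\mathbb T$, then $r\mapsto\Lambda_0(W^r)$ is continuously differentiable and*
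$$\Big|\frac{d}{dr}\Lambda_0(W^r)\Big|\le N_W(\dot W)\,N_W(W').$$

*Proof.* We first derive a formula for the derivative, which is essentially due to Widom (1974). Regard $W$ as a multiplication operator on unweighted $L^2$, and let
$$V=\Pi W\Pi+(\mathscr I-\Pi)W(\mathscr I-\Pi)$$
be its block diagonal part. Both operators are positive and invertible.

The $k$th diagonal of $W-V$ consists of $|k|$ copies of $\hat W_k$. Hence $\|W-V\|_1\le\sum_k|k|\,\|\hat W_k\|_1$, and $W-V$ is continuously differentiable in $r$ in nuclear norm. The operator $V^{-1/2}WV^{-1/2}$ has identity diagonal blocks, and its off-diagonal blocks have singular values $\rho_j$. Its eigenvalues other than one are therefore $1\pm\rho_j$, and
$$\Lambda_0(W)=-\log\det(WV^{-1}).$$
Differentiating the Fredholm determinant, and using invariance of the trace under conjugation by $W$, we get
$$\dot\Lambda_0=\operatorname{tr}(V^{-1}\dot V-W^{-1}\dot W)=\operatorname{tr}\big((V^{-1}-W^{-1})\dot W\big).$$
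The second equality holds because $V^{-1}(\dot W-\dot V)$ is nuclear and has zero diagonal blocks.

With the factors from (F1), direct multiplication shows that
$$V^{-1}=\Phi^{-1}\Pi\Phi^{-*}+\Psi^{-*}(\mathscr I-\Pi)\Psi^{-1}.$$
Since $W^{-1}=\Phi^{-1}\Phi^{-*}=\Psi^{-*}\Psi^{-1}$, it follows that
$$V^{-1}-W^{-1}=\Phi^{-1}[\Pi,\Phi^{-*}]-\Psi^{-*}[\Pi,\Psi^{-1}].$$

For smooth matrix functions $f$ and $g$, the commutator $[\Pi,g]$ is nuclear, with $(j,l)$ entry $(\mathbf 1\{j\ge0\}-\mathbf 1\{l\ge0\})\hat g_{j-l}$. Consequently
$$\operatorname{tr}(f[\Pi,g])=\sum_kk\operatorname{tr}(\hat f_{-k}\hat g_k)=-i\int\operatorname{tr}(fg').$$
Put
$$a=\Phi'\Phi^{-1},\qquad c=\Psi^{-1}\Psi',\qquad Z_1=\Phi^{-*}\dot W\Phi^{-1},\qquad Z_2=\Psi^{-1}\dot W\Psi^{-*}.$$
Then $(\Phi^{-*})'=-a^*\Phi^{-*}$ and $(\Psi^{-1})'=-c\Psi^{-1}$, so that
$$\dot\Lambda_0=i\int\operatorname{tr}(Z_1a^*)-i\int\operatorname{tr}(Z_2c).$$
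The left side is real and $Z_1,Z_2$ are Hermitian. Taking real parts gives
$$\dot\Lambda_0=\frac i2\int\operatorname{tr}\big(Z_1(a^*-a)\big)+\frac i2\int\operatorname{tr}\big(Z_2(c^*-c)\big). \tag{8.1}$$

Both $Z_1$ and $Z_2$ have $L^2$ norm $N_W(\dot W)$. The function $a$ has only strictly positive frequencies, so it is orthogonal to $a^*$ in $L^2$. Thus $a^*-a$ has the same norm as $a^*+a=\Phi^{-*}W'\Phi^{-1}$, namely $N_W(W')$. The same holds for $c^*-c$, since $c^*+c=\Psi^{-1}W'\Psi^{-*}$. The Cauchy–Schwarz inequality applied to (8.1) completes the proof. ∎

#### Bounding $\Lambda_0$ for smooth matrix weights

The view of matrix spectral factorisation as a boundary value problem on the disc comes from Donaldson (1992) and Coifman and Semmes (1993). Here we use the harmonic extension, because its Dirichlet integral can be compared with $\mathcal E$.

**Lemma 2.** *Every smooth positive definite matrix weight satisfies $\Lambda_0(W)\le\mathcal E(W)$.*

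*Proof.* Let $H$ be the harmonic extension from (F3), with $H(e^{ix})=W_x$. Put $\mathcal D=\int_{\mathbb D}|\nabla H|_H^2\,dw$, where $dw$ is area measure.

Apply Lemma 1 to $W^r_x=H(re^{ix})$. The weight $W^0$ is constant, so $\Lambda_0(W^0)=0$. Therefore
$$\Lambda_0(W)\le\frac12\int_0^1\Big\{rN_{W^r}(\dot W^r)^2+\frac1rN_{W^r}\big((W^r)'\big)^2\Big\}dr=\frac{\mathcal D}{4\pi}. \tag{8.2}$$

Now fix $z\in\mathbb D$ and let $g(z,w)=\log|(1-\bar zw)/(z-w)|$. The function $w\mapsto\delta(H(w),H(z))^2$ vanishes at $z$. Green's formula and (F3) give
$$\int\frac{1-|z|^2}{|z-e^{iy}|^2}\,\delta(H(z),W_y)^2\ge\frac1\pi\int_{\mathbb D}g(z,w)\,|\nabla H|_H^2\,dw .$$
Put $z=re^{ix}$ and integrate over $x$. Since $\int g(re^{ix},w)=-\log\max(r,|w|)$, we obtain
$$\iint\frac{\delta(H(re^{ix}),W_y)^2}{|re^{ix}-e^{iy}|^2}\ge\frac{\log(1/r)}{\pi(1-r^2)}\int_{|w|<r}|\nabla H|_H^2\,dw .$$
The integrand on the left is bounded uniformly in $r$, because $H$ is Lipschitz. Letting $r\uparrow1$ yields $2\mathcal E(W)\ge\mathcal D/(2\pi)$. Together with (8.2), this proves the lemma. ∎

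#### Bounding the information from above

We may assume that $\mathcal E_\zeta(F)<\infty$. The coefficients of the polynomials in any finite section span a finite-dimensional subspace of $\mathcal H$. It therefore suffices to prove $\Lambda_0(W)\le\mathcal E_\zeta(F)$ when $W$ is the compression of $F+\zeta\mathscr I$ to such a subspace. By Lemma 4, $\mathcal E(W)\le\mathcal E_\zeta(F)$.

The weight $W$ is bounded below, but perhaps not above. We regularise its inverse and set
$$U=(W^{-1}+\eta\mathscr I)^{-1},\qquad\eta>0.$$
Then $(\zeta^{-1}+\eta)^{-1}\mathscr I\le U\le\eta^{-1}\mathscr I$, and Lemma 4 gives $\mathcal E(U)\le\mathcal E(W)$. On the compact convex set of matrices defined by these two bounds, $\delta$ is comparable to the Hilbert–Schmidt distance. Hence $U\in H^{1/2}$.

The Fejér means $U_k$ of $U$ are smooth and take values in the same set. They converge to $U$ almost everywhere, in $L^1$, and in the seminorm (2.1). The integrands defining $\mathcal E(U_k)$ thus converge almost everywhere and are dominated by a sequence that converges in $L^1(\mathbb T^2)$. It follows that $\mathcal E(U_k)\to\mathcal E(U)$. By Lemmas 5(B) and 2,
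$$\Lambda_0(U)\le\liminf_k\Lambda_0(U_k)\le\mathcal E(U)\le\mathcal E_\zeta(F).$$
Finally, $0\le U\le W$ and $U\to W$ pointwise as $\eta\downarrow0$, so the convergence also holds in $L^1$. A second use of Lemma 5(B) gives $\Lambda_0(W)\le\mathcal E_\zeta(F)$. In view of (4.1), Theorem 1 is proved. ∎

### 8.2 Proof of Theorem 2

#### Part (A)

Suppose that (7.3) holds. Then $X$ has the law of $\{\sum_{k=0}^nP_kY_{t-k}\}$, where $Y$ is Gaussian with density $F^Y$. In this representation, $\{X_t\}_{t<0}$ is a function of $\{Y_t\}_{t<0}$, and $\{X_t\}_{t\ge n}$ is a function of $\{Y_t\}_{t\ge0}$. Theorem 1 gives $2I_n\le\mathcal E(F^Y)$. Absolute regularity and the bounds on $\beta_n$ follow from (4.2) and (3.1). This argument does not use finite dimensionality.

Conversely, suppose that $\beta_n<1$, so that $C_n$ is Hilbert–Schmidt with norm less than one. We work in the real space $\mathcal G$. The sum $\mathcal P+\mathcal F_n$ is direct and closed. Adding the coordinates of $X_0,\dots,X_{n-1}$ produces a closed dense subspace. Hence $\mathcal P+\mathcal F_0=\mathcal G$, and $\mathcal P+\mathcal F_n$ has codimension at most $nd$.

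Consider the subspaces $\mathcal V$ satisfying
$$\mathcal F_n\subset\mathcal V,\qquad S\mathcal V\subset\mathcal V,\qquad\mathcal V\cap\mathcal P=\{0\}.$$
One of them is $\mathcal F_n$. For each of them, $\mathcal V/\mathcal F_n$ embeds in $\mathcal G/(\mathcal P+\mathcal F_n)$, so it has dimension at most $nd$. In particular $\mathcal V$ is closed, and we may choose a maximal such $\mathcal V$.

If some $v\in S^{-1}\mathcal V$ lay outside $\mathcal P+\mathcal V$, then $\mathcal V+\mathbb Rv$ would contradict maximality. Since also $S^{-1}\mathcal P\subset\mathcal P$, the space $\mathcal P+\mathcal V$ is invariant under $S^{-1}$. It therefore contains $S^{-n}\mathcal F_n=\mathcal F_0$, and so equals $\mathcal G$.

Put $\mathcal Y=S\mathcal P\cap\mathcal V$. This subspace meets $\mathcal P$ trivially, and $\dim(S\mathcal P/\mathcal P)\le d$, so $q=\dim\mathcal Y\le d$. From $\mathcal G=S\mathcal P+S\mathcal V$ and $S\mathcal V\subset\mathcal V$ we get $\mathcal V=\mathcal Y+S\mathcal V$. Iterating,
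$$\mathcal V=\mathcal Y+S\mathcal Y+\dots+S^n\mathcal Y+S^{n+1}\mathcal V .$$
Decompose a coordinate of $X_n$ in this way. The coordinate and its first $n+1$ summands lie in $S^{n+1}\mathcal P$. The last summand then lies in $S^{n+1}(\mathcal P\cap\mathcal V)=\{0\}$. Let the coordinates of $Y_0$ form a basis of $\mathcal Y$, and put $Y_t=S^tY_0$. We have shown that
$$X_t=\sum_{k=0}^nP_kY_{t-k}$$
for some real matrices $P_k$.

The past of $Y$ lies in $\mathcal P$ and its future lies in $\mathcal V$. The projection from $\mathcal V$ to $\mathcal P$ is Hilbert–Schmidt, because it extends $C_n$ by finitely many dimensions. Its norm is attained, and is less than one because $\mathcal V\cap\mathcal P=\{0\}$. Thus $Y$ has finite information between past and future. By Theorem 1, it has a density with $\mathcal E(F^Y)<\infty$.

Finite energy forces the kernel of $F^Y_x$ to be the same for almost all $x$. That kernel is trivial, since $\int F^Y_x$ is the nonsingular covariance matrix of $Y_0$. This proves (7.3).

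#### Part (B)

By Theorem 1 and (4.2), it suffices to show that $I_n(\zeta)<\infty$ implies $I_0(\zeta)<\infty$. Lemma 3 provides a density $F$; put $W=F+\zeta\mathscr I$.

Since $W\ge\zeta\mathscr I$, the space $\mathcal G$ embeds continuously in $L^2(\mathbb T;\mathcal H)$. Hence $\mathcal P\cap\mathcal F_0=\{0\}$, and each coefficient map $\phi\mapsto\phi_t$ is bounded on $\mathcal G$. For $\phi\in\mathcal F_0$, write
$$C_0\phi=C_n\Big(\phi-\sum_{0\le t<n}\phi_te^{itx}\Big)+\sum_{0\le t<n}C_0(\phi_te^{itx}).$$
The first term is $C_n$ composed with a bounded map. For $t\ge0$, the noise $N_t$ is orthogonal to $\mathcal P$, so $\|C_0(he^{itx})\|^2\le\langle R_0h,h\rangle$. As $R_0$ is nuclear, the remaining terms are Hilbert–Schmidt too.

Thus $C_0$ is Hilbert–Schmidt. Its norm is attained, and is less than one because $\mathcal P\cap\mathcal F_0=\{0\}$. So $I_0(\zeta)<\infty$.

#### Part (C)

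If $X$ is absolutely regular, it has a density and $\Theta_n(F)<\infty$ for some $n$. Lemma 5(A) then shows that every $X^\zeta$ is absolutely regular. By Part (B), $\mathcal E_\zeta(F)<\infty$ for all $\zeta>0$.

Now assume only this last condition. By (7.2), $\mathcal J_\zeta(F)$ is finite, so $\mathscr K_\zeta$ is defined. Lemma 5(A) and Proposition 1 give
$$2\Theta_n(F)=\sup_{\zeta>0}\|Q_{n,\zeta}\mathscr K_\zeta Q_{n,\zeta}\|_2^2.$$
Both implications follow from (4.2). ∎

### 8.3 Proof of Corollary 1

Equip $\mathcal T$ with the inner product $\int\langle d\mu\,\phi,\psi\rangle$. Apart from the identification (4.1), the proofs of Lemma 3 and Theorem 1 use only this inner product. They therefore apply to complex $\mu$, with $\Lambda_0$ in place of $2I_0$. Thus condition 3 is equivalent to $\Lambda_0<\infty$.

Put $\lambda_k=-\log\det(\mathscr I-\alpha_k^*\alpha_k)\ge0$. By (7.4),
$$\log D_n=n\log D_1-\sum_{k<n}(n-k)\lambda_k .$$
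For the finite section with indices $-n\le t<0$ and $0\le t<n$, the sum defining $\Lambda_0$ equals
$$2\log D_n-\log D_{2n}=\sum_{k<2n}\min(k,2n-k)\lambda_k.$$
Hence $\Lambda_0=\sum_kk\lambda_k$. Each $\alpha_k$ is a strict contraction, so this sum is finite exactly under condition 1.

Moreover, $G=D_1\exp(-\sum_k\lambda_k)$. If $G=0$, then $\Lambda_0=\infty$. If $G>0$, then
$$\log(D_n/G^n)=\sum_k\min(k,n)\lambda_k\uparrow\Lambda_0 .$$
This gives the equivalence with condition 2. The bounds on the limit are (7.2). ∎

## 9. Appendix

We prove the three auxiliary lemmas used above, and give the example announced in Remark 2.

**Lemma 3.** *Let $\zeta\ge0$. If $I_n(\zeta)<\infty$ for some $n$, then $X$ has a spectral density and $I_k(\zeta)\to0$.*

*Proof.* Let $f\in\bigcap_k\mathcal F_k$. For every $k\ge0$ we have $f\in S^k\mathcal F_n$, so the projection of $f$ onto $S^k\mathcal P$ has norm at most $\|C_n\|_\infty\|f\|$. These projections converge to $f$, and $\|C_n\|_\infty<1$. Hence $f=0$.

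By the Wold–Kolmogorov theorem, a scalar stationary sequence whose future spans have trivial intersection has an absolutely continuous spectrum. This applies to each $X^\zeta_t(h)$, whose spectral measure differs from that of $\langle h,X_t\rangle$ by a multiple of Lebesgue measure. So $X$ has a density.

The projections onto $\mathcal F_k$ tend strongly to zero. Since $C_n$ is Hilbert–Schmidt, $\|C_k\|_2\to0$, and therefore $\Lambda_k\to0$. ∎

**Lemma 4.** *Let $A$ and $B$ be positive invertible operators with $A-B$ nuclear, and let $e^{\ell_j}$ be the eigenvalues of $A^{-1/2}BA^{-1/2}$. The sums $\sum\ell_j^2$ and $\sum\sinh^2(\ell_j/2)$ are unchanged when both operators are inverted. They do not increase when $\eta\mathscr I$, with $\eta>0$, is added to both, or when both are compressed to the same subspace.*

*Proof.* Inversion replaces $A^{-1/2}BA^{-1/2}$ by its inverse, which changes only the signs of the $\ell_j$. By the max–min formula, the $j$th largest positive value among the $\ell$'s, taken to be zero if there is none, is
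$$\sup_{\dim E=j}\ \min_{0\ne h\in E}\ \log^+\frac{\langle Bh,h\rangle}{\langle Ah,h\rangle}.$$
Adding $\eta\mathscr I$ moves each ratio towards one, and compression restricts the choice of $E$. Neither operation increases this expression. The negative values are treated by exchanging $A$ and $B$. ∎

**Lemma 5.** *(A) We have $\Lambda_n(F+\zeta\mathscr I)\le\Lambda_n(F)$, with convergence as $\zeta\downarrow0$. The same holds for $\Theta_n$.*

*(B) If matrix weights $W_k$ converge to $W$ in $L^1$, and $W\ge c\mathscr I$ for some $c>0$, then $\Lambda_0(W)\le\liminf_k\Lambda_0(W_k)$.*

*Proof.* Fix a finite section, with bases that are orthonormal in unweighted $L^2$.

(A) Let $\Gamma$ and $\Gamma'$ be the Gram matrices of these bases under $F$. The cross Gram matrix can be written as $\Gamma^{1/2}C\,\Gamma'^{1/2}$, where $C$ acts between the ranges of $\Gamma'$ and $\Gamma$. The singular values of $C$ are the canonical correlations of the section.

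Replacing $F$ by $F+\zeta\mathscr I$ adds $\zeta\mathscr I$ to $\Gamma$ and $\Gamma'$ and leaves the cross matrix unchanged. So $C$ becomes
$$(\Gamma+\zeta\mathscr I)^{-1/2}\Gamma^{1/2}\;C\;\Gamma'^{1/2}(\Gamma'+\zeta\mathscr I)^{-1/2}.$$
The outer factors are contractions that converge to the projections onto the two ranges. The singular values are therefore at most those of $C$, and converge to them. Taking the supremum over finite sections proves (A).

(B) The Gram matrices depend continuously on the weight in $L^1$, and they are invertible under $W$. Hence the canonical correlations of each finite section converge. Taking the supremum proves (B). ∎

**Proposition 2.** *There is a bivariate Gaussian series whose density satisfies $F^{\pm1}\in L^1$ and $\log F\in H^{1/2}$, but which is not absolutely regular.*

*Proof.* The function $\theta(x)=\log\log(10/|x|)$, for $0<|x|\le\pi$, is a standard unbounded element of $H^{1/2}$. Let $\tau$ equal $k$ on $[k,k+\frac12]$ for each integer $k\ge0$, and be linear in between. Since $\tau$ is Lipschitz, (2.1) shows that $u=\tau\circ\theta\in H^{1/2}$. For each $k\ge1$, we have $u=k$ on an interval $L_k\subset(0,\pi)$.

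Fix a smooth function from $[0,1]$ to $[0,1]$ that is supported in $(0,\frac12)$ and equals one on $[\frac18,\frac38]$. On each $L_k$, let $v$ be $2^{-k}$ times a rescaled copy of this function. Let $v$ vanish elsewhere on $[0,\pi]$, and extend it to be even. The rescaled copies have uniformly bounded $H^{1/2}$ seminorms, so $v\in H^{1/2}$. Define
$$F_x=\exp\begin{pmatrix}u(x)&v(x)\\ v(x)&-u(x)\end{pmatrix}.$$
This matrix function is real, symmetric and even, and $\|F_x^{\pm1}\|_\infty=O(\log(10/|x|))$. It is thus the density of a real series, with $F^{\pm1}\in L^1$ and $\log F\in H^{1/2}$.

Take $x$ in the right half of $L_k$, and $y\in L_k$ with $v(y)=2^{-k}$. Then $F_x=\operatorname{diag}(e^k,e^{-k})$. The off-diagonal entry of $F_x^{-1/2}F_yF_x^{-1/2}$ equals that of $F_y$, which is at least $2^{-k}\sinh(k)/k$. This tends to infinity, and hence so does $\delta(F_x,F_y)$. Such pairs have measure proportional to $|L_k|^2$ and satisfy $|e^{ix}-e^{iy}|\le|L_k|$. Therefore $\mathcal E(F)=\infty$, and $I_0=\infty$ by Theorem 1.

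Suppose that the series were absolutely regular. Then $C_0$ would be Hilbert–Schmidt, being a finite-dimensional extension of some Hilbert–Schmidt $C_n$. Since $F^{-1}$ is integrable, $\mathcal G$ embeds continuously in $L^1$, and comparing Fourier coefficients gives $\mathcal P\cap\mathcal F_0=\{0\}$. We would then have $\|C_0\|_\infty<1$ and $I_0<\infty$, a contradiction. ∎
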